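\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{\bf Kashaev--Luo--Vartanov state integrals and the simplicial volume of toroidal $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a simplicial volume version of the volume conjecture for the Kashaev--Luo--Vartanov form of the Teichm\"uller TQFT. We extend the state integral to compact oriented irreducible $3$-manifolds with empty or toral boundary, other than the closed hyperbolic ones. When the hyperbolic pieces are triangulated geometrically, the integral decays exponentially at the rate given by the simplicial volume. This covers every knot exterior in the $3$-sphere and every closed irreducible toroidal $3$-manifold. We also determine how the leading coefficient depends on the gluing maps, with an error term that is uniform in these maps.
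\end{abstract}

\tableofcontents

\section{Introduction}

The volume conjectures for quantum invariants at roots of unity are stated for non-hyperbolic manifolds as well as hyperbolic ones. Murakami and Murakami \cite{MM} extended Kashaev's conjecture \cite{Ka} to all knots by replacing the hyperbolic volume with the simplicial volume $v_3\|M\|$. Here $\|M\|$ is the Gromov norm and $v_3$ is the volume of the regular ideal tetrahedron. Detcherry and Kalfagianni \cite{DK} extended the Chen--Yang conjecture \cite{CY} in the same way. These extensions predict that growth rates add when manifolds are glued along incompressible tori, which has been proved for particular pieces and gluing maps \cite{KM,DKM}.

There is a parallel non-compact theory. It includes the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK}, its Turaev--Viro type counterpart due to Kashaev, Luo and Vartanov \cite{KLV}, and the Virasoro TQFT \cite{CEZ}. For cusped hyperbolic manifolds, its volume conjecture is now largely understood. Ben Aribi and Wong \cite{BW} treated a class of geometric triangulations. All geometric triangulations were treated by Liu, Ming, Sun, Wu and Yang \cite{LMSWY} for their $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\R)$ state integral, and by Wong \cite{Wo} for the Kashaev--Luo--Vartanov (KLV) integral. Ge \cite{Ge} proved that geometric triangulations always exist.

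This paper addresses the corresponding question for non-hyperbolic manifolds: does the non-compact theory detect the simplicial volume? Andersen and Kashaev \cite{AK} already suggested studying their invariants for non-hyperbolic knots. There are two obstacles. First, the convergence of these state integrals rests on an angle structure, and an ideal triangulation of a toroidal manifold never has one \cite{La}. Second, the simplicial volume of a toroidal manifold is in general not the volume of a flat connection (Remark \ref{norep}), so the usual saddle point is missing.

We deal with both by triangulating only the hyperbolic pieces, and by turning the angular holonomies along the JSJ tori into integration variables. The complete structures on the pieces then form a saddle point, although they do not fit together. As in \cite{KLV,LMSWY,Wo}, convergence comes from an angle structure, and as in \cite{LMSWY,Wo}, the asymptotics come from a contour through the geometric point. Our contour lies in the complexified space of angle structures. The estimate that controls it (Proposition \ref{growth}) holds in all imaginary directions at once, so it applies to all gluing maps simultaneously.

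\subsection{State integrals for toroidal $3$-manifolds}

Throughout, $M$ is a compact, oriented, irreducible $3$-manifold whose boundary is empty or a union of incompressible tori, and $M$ is not closed hyperbolic. Let $N$ be the disjoint union of the hyperbolic pieces of the JSJ decomposition of $M$. By the work of Gromov, Thurston and Soma (see \cite{So}),
\begin{equation}\label{soma}
v_3\|M\|=\Vol(N).
\end{equation}
The set $V$ of components of $\partial N$ splits into three parts.
\begin{enumerate}
\item \emph{Paired tori.} Let $\mathcal P$ be the set of JSJ tori with hyperbolic pieces on both sides. Each $\Sigma\in\mathcal P$ gives two components $\Sigma^+$ and $\Sigma^-$ of $\partial N$.
\item \emph{Sloped tori.} If $\Sigma\subset\partial N$ is glued to a Seifert fibered piece, let $f_\Sigma$ be the slope of the fiber. For the twisted $I$-bundle over the Klein bottle, we use the fibration over the disk. We may also choose slopes $f_\Sigma$ on any of the components of $\partial M\cap\partial N$, such as the meridian of a knot. Let $\mathcal S$ be the set of all tori that carry a slope.
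\item \emph{Free tori.} Let $\mathcal F$ be the set of the remaining components.
\end{enumerate}

Let $\mathcal T$ be an ideal triangulation of $N$, with set of edges $E$ and set of tetrahedra $T$. A \emph{quad type} is a pair of opposite edges of a tetrahedron, and $\square$ denotes the set of quad types. The orientation puts a cyclic order $q,q',q''$ on the three quad types of each tetrahedron. An \emph{angle structure} is a vector $\theta\in(0,\pi)^\square$ with sum $\pi$ in each tetrahedron and sum $2\pi$ around each edge. Let
$$H=\{t\in\R^\square : t_q+t_{q'}+t_{q''}=0\text{ for all }q\},$$
and let $\mathcal A\subset H$ consist of the vectors with sum $0$ around each edge.

Angle structures and elements of $\mathcal A$ have an angular holonomy $h(\cdot)\in H^1(\partial N;\R)$. As recalled in Section \ref{AS}, there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\R^V\overset{A}{\longrightarrow}\R^E\overset{L}{\longrightarrow}\mathcal A\overset{h}{\longrightarrow}H^1(\partial N;\R)\longrightarrow0.
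\end{equation}

The \emph{gluing space} $\mathcal G\subset H^1(\partial N;\R)$ consists of the classes $\omega$ such that
$$\omega_{\Sigma^+}=\omega_{\Sigma^-}\ \ (\Sigma\in\mathcal P),\qquad \omega_\Sigma(f_\Sigma)=0\ \ (\Sigma\in\mathcal S),\qquad \omega_\Sigma=0\ \ (\Sigma\in\mathcal F).$$
It is a product of one plane for each $\Sigma\in\mathcal P$ and one line for each $\Sigma\in\mathcal S$. We give each factor the Lebesgue measure for which the lattice of integral classes has covolume $\frac12$. We give $K=L(\R^E)\cong\R^E/\R^V$ the quotient of the standard Lebesgue measures. Together these determine a Lebesgue measure $\mu$ on
$$X=h^{-1}(\mathcal G)\subset\mathcal A.$$
An angle structure $\theta$ is \emph{admissible} if $h(\theta)\in\mathcal G$.

For $b>0$, let $Q=b+b^{-1}$, and let $S_b$ be the double sine function \eqref{Sb}.

\begin{definition}\label{def}
For an admissible angle structure $\theta$, let
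\begin{equation}\label{TV}
B_\theta(t)=\prod_{q\in\square}S_b\Big(\frac{Q\theta_q}{\pi}+\ii t_q\Big)\qquad\text{and}\qquad \TV_b(M,\mathcal T)=\int_X B_\theta(t)\,d\mu(t).
\end{equation}
If $N$ is empty, we let $\TV_b(M,\mathcal T)=1$.
\end{definition}

When all the tori are free, we have $X=K$, and \eqref{TV} is the KLV partition function of $N$ at zero holonomy. We denote it by $\TV_b(N,\mathcal T)$. It is the product of the partition functions of the hyperbolic pieces.

\begin{theorem}\label{converge}
Suppose that $\mathcal T$ supports an admissible angle structure, and let $b>0$.
\begin{enumerate}
\item The integral \eqref{TV} converges absolutely and does not depend on the admissible angle structure.
\item If $\mathcal T'$ is obtained from $\mathcal T$ by a $3$-$2$ Pachner move, then $\mathcal T'$ supports an admissible angle structure, and $\TV_b(M,\mathcal T')=\TV_b(M,\mathcal T)$.
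\end{enumerate}
\end{theorem}

The next theorem shows that Definition \ref{def} follows the gluing rule of a TQFT: the wave function of $N$ is contracted along the paired tori. It extends the squared norm formula that Wong \cite{Wo} proved for cusped hyperbolic manifolds.

Choose a positively oriented basis $(m_v,l_v)$ of the first homology of each $v\in V$. We take $m_\Sigma=f_\Sigma$ for $\Sigma\in\mathcal S$, and $(m_{\Sigma^-},l_{\Sigma^-})=(m_{\Sigma^+},-l_{\Sigma^+})$ for $\Sigma\in\mathcal P$.

\begin{theorem}\label{glue}
There is a Schwartz function $Z$ on $\R^V=\R^{\mathcal P}\times\R^{\mathcal P}\times\R^{\mathcal S}\times\R^{\mathcal F}$, depending only on $N$, $\mathcal T$, $b$, $\theta$ and the bases, such that
$$\int_KB_\theta=\int_{\R^V}|Z|^2\qquad\text{and}\qquad\TV_b(M,\mathcal T)=\int_{\R^{\mathcal F}}\bigg|\int_{\R^{\mathcal P}}Z(y,y,0,w)\,dy\bigg|^2dw.$$
In particular, $\TV_b(M,\mathcal T)\geqslant0$.
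\end{theorem}

\begin{remark}\label{seifert}
A Seifert fibered piece enters Definition \ref{def} only through its fiber. This is a choice of renormalization, for which we give the following motivation; it is not used in the proofs. The formal Verlinde formula integrates the fiber variable $y$ against a weight containing $(\sinh(cby)\sinh(cy/b))^{\chi}$. Here $c$ is a constant, and $\chi<0$ is the Euler characteristic of the base with its cone points removed. This weight is not integrable at $y=0$. Removing $|y|<\epsilon$, dividing by the divergent mass and letting $\epsilon\to0$ leaves the evaluation at $y=0$, as in Theorem \ref{glue}.
\end{remark}

\subsection{The simplicial volume}

The triangulation $\mathcal T$ is \emph{geometric} if it is realized by positively oriented ideal tetrahedra in the complete hyperbolic structure of $N$. Its dihedral angles then have zero holonomy, so they are admissible. By \cite{Ge}, every $N$ has a geometric triangulation. Hence the following theorem applies to every $M$, and in particular to the exterior of every non-trivial knot in $S^3$.

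\begin{theorem}\label{vol}
If $\mathcal T$ is geometric, then
$$\lim_{b\to0}\pi b^2\log\TV_b(M,\mathcal T)=-v_3\|M\|.$$
\end{theorem}

The gluing maps appear at the next order. A torus $\Sigma\in\mathcal P$ receives a conformal structure from each of the two adjacent cusps. Let $d_\Sigma$ be the distance between these structures in the Teichm\"uller space of $\Sigma$, regarded as the hyperbolic plane of curvature $-1$. For $\Sigma\in\mathcal S$, let $\ell_\Sigma$ be the length of $f_\Sigma$ in the Euclidean metric of the cusp, rescaled to have area $1$.

\begin{theorem}\label{oneloop}
If $\mathcal T$ is geometric, then there is a constant $C(N,\mathcal T)>0$ such that, as $b\to0$,
$$\TV_b(M,\mathcal T)=C(N,\mathcal T)\,e^{-\frac{v_3\|M\|}{\pi b^2}}\prod_{\Sigma\in\mathcal P}\frac{1}{\cosh(d_\Sigma/2)}\prod_{\Sigma\in\mathcal S}\frac1{\ell_\Sigma}\;\big(1+O(b^2)\big).$$
The constant $C(N,\mathcal T)$, the implied constant and the range of $b$ depend only on $(N,\mathcal T)$, and not on the gluing maps or the slopes.
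\end{theorem}

The case $\mathcal P=\mathcal S=\emptyset$ is due to Wong \cite{Wo}, who also relates $C(N,\mathcal T)$ to the adjoint Reidemeister torsion. Our proof does not use that case.

For example, let $M$ be the splice of two figure-eight knot exteriors. The two cusp shapes are $2\sqrt3\,\ii$ and $\ii/(2\sqrt3)$, so $d_\Sigma=\log12$, and $\TV_b(M,\mathcal T)/\TV_b(N,\mathcal T)\to4\sqrt3/13$.

\begin{remark}\label{norep}
Suppose that $M$ is closed and $\mathcal P\neq\emptyset$. Then the rate in Theorem \ref{vol} is not the volume of any representation $\rho:\pi_1(M)\to\mathrm{PSL}(2;\C)$. Indeed, the volume of $\rho$ is additive along tori (compare \cite{DLW}), and the Seifert fibered pieces contribute $0$. By volume rigidity \cite{Fr}, a representation of volume $v_3\|M\|$ would restrict to the holonomy of the oriented complete structure on each hyperbolic piece. The lattice $\rho(\pi_1\Sigma)$ would then be positively oriented for both boundary orientations of $\Sigma\in\mathcal P$, and these are opposite.
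\end{remark}

\begin{remark}
We do not prove that $\TV_b(M,\mathcal T)$ is independent of $\mathcal T$ beyond Theorem \ref{converge} (2). This is also left open for hyperbolic manifolds in \cite{KLV,LMSWY,Wo}. We prove nothing about closed hyperbolic manifolds.
\end{remark}

\section{Preliminaries}

\subsection{The double sine function and the tetrahedral weight}

For $0<\mathrm{Re}\,z<Q$, the double sine function is given by
\begin{equation}\label{Sb}
\log S_b(z)=\int_\Gamma\frac{\sinh\big((\frac Q2-z)w\big)}{4w\sinh\big(\frac{bw}2\big)\sinh\big(\frac w{2b}\big)}\,dw,
\end{equation}
where $\Gamma$ is the real line with a small detour above $0$. By \cite{Ru}, for fixed $b$ and for $a$ in a compact subset of $(0,Q)$, there is a constant $C$ such that
\begin{equation}\label{Sbbound}
|S_b(a+\ii t)|\leqslant Ce^{\pi(a-\frac Q2)|t|}\qquad(t\in\R).
\end{equation}

The \emph{ambiguity function} of a Schwartz function $\Psi$ on $\R^n$ is
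$$\mathrm{Amb}_\Psi(a,\xi)=\int_{\R^n}\overline{\Psi\big(y+\tfrac a2\big)}\,\Psi\big(y-\tfrac a2\big)\,e^{2\pi\ii\,y\cdot\xi}\,dy.$$
It is a Schwartz function on $\R^{2n}$. Its composition with a linear map preserving $\sum_j da_j\wedge d\xi_j$ is again the ambiguity function of a Schwartz function. This is the covariance of the metaplectic representation \cite[Chapter 4]{Fo}.

We use two results from \cite{KLV}; see also \cite[Section 2.1]{Wo}.

\begin{proposition}[{\cite[Equation (59) and Theorem 1]{KLV}}]\label{KLV}
\ 
\begin{enumerate}
\item Let $\theta_1,\theta_2,\theta_3$ be positive with sum $\pi$. There is a Schwartz function $\varphi$ on $\R$ such that, whenever $t_1+t_2+t_3=0$,
$$\prod_{j=1}^3S_b\Big(\frac{Q\theta_j}\pi+\ii t_j\Big)=\mathrm{Amb}_\varphi(t_1,t_2).$$
\item For an angle structure $\theta$, the integral $W(\mathcal T,\theta)=\int_KB_\theta$ is unchanged by a $3$-$2$ Pachner move, where the new triangulation has the induced angle structure.
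\end{enumerate}
\end{proposition}

\subsection{Angle structures and their holonomy}\label{AS}

The surface $\partial N$ is triangulated by the truncation triangles, and each corner of these triangles is labelled by a quad type. Let $x\in\R^\square$, and let $\gamma$ be an oriented essential simple normal curve on $\partial N$. Define $h(x)(\gamma)$ as the sum of $x$ over the corners cut off on the left of $\gamma$, minus the sum over those cut off on the right. If $x$ is an angle structure or lies in $\mathcal A$, this defines a class $h(x)\in H^1(\partial N;\R)$.

For $u\in\R^V$, let $(Au)_e$ be the sum of the values of $u$ at the two ends of $e$. For $s\in\R^E$, let $s(q)$ be the sum of the values of $s$ on the two edges of $q$, and let
$$(Ls)_q=s(q')-s(q'').$$
Choosing one quad type $q$ in each tetrahedron, we obtain a symplectic form $\Omega=\sum dt_q\wedge dt_{q'}$ on $H$. It does not depend on these choices.

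\begin{proposition}[{\cite{NZ}, \cite[Theorem 4.1]{Ne}; see also \cite[Section 4]{FG}}]\label{NZ}
The sequence \eqref{exact} is exact. There is a sign $\varepsilon$, depending only on the orientation conventions, such that for $t,t'\in\mathcal A$,
$$\Omega(t,t')=\frac\varepsilon2\sum_{v\in V}\Big(h(t)(m_v)\,h(t')(l_v)-h(t)(l_v)\,h(t')(m_v)\Big).$$
\end{proposition}

Let $\Lambda$ be the Lobachevsky function. It extends holomorphically to the strip $0<\mathrm{Re}\,x<\pi$, where
$$\Lambda(\pi/2)=0,\qquad\Lambda'(x)=-\log(2\sin x),\qquad\Lambda''(x)=-\cot x.$$
The logarithm is the principal one, since $\mathrm{Re}\sin x>0$ on the strip. The volume of an angle structure is $\Vol(\theta)=\sum_q\Lambda(\theta_q)$.

\begin{proposition}\label{geom}
Suppose that $\mathcal T$ is geometric, with dihedral angles $\theta^*$. Identify the cusp $v$ conformally with $\C/(\Z+\tau_v\Z)$, so that $m_v$ and $l_v$ correspond to $1$ and $\tau_v$.
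\begin{enumerate}
\item \emph{(Casson and Rivin; see \cite{Ri,FG}.)} We have $h(\theta^*)=0$ and $\Vol(\theta^*)=\Vol(N)$. The differential of $\Vol$ at $\theta^*$ vanishes on $\mathcal A$.
\item \emph{(Neumann and Zagier \cite{NZ}.)} The solutions of Thurston's edge equations near the complete one form a holomorphic family, parametrized by $u\in\C^V$ near $0$. Their dihedral angles $\theta(u)$ satisfy
$$h(\theta(u))(m_v)=\mathrm{Im}\,u_v,\qquad h(\theta(u))(l_v)=\mathrm{Im}(\tau_vu_v)+O(|u|^2),$$
$$\Vol(\theta(u))=\Vol(N)-\frac14\sum_{v\in V}|u_v|^2\,|\mathrm{Im}\,\tau_v|+O(|u|^4).$$
\end{enumerate}
\end{proposition}

\section{State integrals for toroidal $3$-manifolds}

In this section we prove Theorems \ref{converge} and \ref{glue}. We begin with an elementary inequality.

\begin{lemma}\label{cone}
For every angle structure $\theta$ and every $t\in H$,
$$\sum_{q\in\square}\Big(\frac\pi2-\theta_q\Big)|t_q|\geqslant\frac12\Big(\min_q\theta_q\Big)\sum_{q\in\square}|t_q|.$$
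\end{lemma}

\begin{proof}
It suffices to consider one tetrahedron. As $t_1+t_2+t_3=0$, we can number its quad types so that $|t_3|=|t_1|+|t_2|$. The left hand side then equals
$$(\pi-\theta_1-\theta_3)|t_1|+(\pi-\theta_2-\theta_3)|t_2|=\theta_2|t_1|+\theta_1|t_2|,$$
while $|t_1|+|t_2|=\frac12\sum_j|t_j|$.
\end{proof}

\subsection{Proof of Theorem \ref{converge}}

\begin{proof}[Proof of Theorem \ref{converge}]
By \eqref{Sbbound} and Lemma \ref{cone}, there are $C,c>0$ such that
\begin{equation}\label{decay}
|B_\theta(t)|\leqslant Ce^{-c|t|}\qquad(t\in H).
\end{equation}
These constants are locally uniform in $\theta$. Hence \eqref{TV} converges absolutely.

Now allow $\theta$ to be complex. The admissible angle structures form a convex open subset $U$ of a translate of $X$. For $t'\in H$ we have
\begin{equation}\label{shift}
B_{\theta+\frac{\pi\ii}Qt'}(t)=B_\theta(t+t').
\end{equation}
By \eqref{decay} and \eqref{shift}, the function $\theta\mapsto\int_XB_\theta\,d\mu$ is holomorphic on $U+\ii X$ and invariant under translation by $\ii X$. It is therefore constant, which proves (1).

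For $\omega\in H^1(\partial N;\R)$, let
$$F_\theta(\omega)=\int_{h^{-1}(\omega)}B_\theta,$$
where the affine subspace $h^{-1}(\omega)\subset\mathcal A$ carries the translate of the measure on $K$. By Fubini's Theorem,
\begin{equation}\label{TVF}
\TV_b(M,\mathcal T)=\int_{\mathcal G}F_\theta(\omega)\,d\omega.
\end{equation}
By \eqref{decay} and \eqref{shift}, $W(\mathcal T,\cdot)$ extends holomorphically to the tube over the set of all angle structures, and
\begin{equation}\label{WF}
W\Big(\mathcal T,\theta+\frac{\pi\ii}Qt\Big)=F_\theta(h(t))\qquad(t\in\mathcal A).
\end{equation}

For (2), let $p$ be the linear map that sends angles on $\mathcal T$ to the induced angles on $\mathcal T'$. Each angle of the two new tetrahedra is a sum of two old angles. Thus $p$ takes angle structures to angle structures, and $\mathcal A$ to the corresponding space $\mathcal A'$. The move preserves angular holonomy, so $p\theta$ is admissible.

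By Proposition \ref{KLV} (2), $W(\mathcal T,\theta)=W(\mathcal T',p\theta)$ for all angle structures $\theta$, and hence on the whole tube. Since $h$ is onto and $h\circ p=h$, formula \eqref{WF} gives $F_\theta=F_{p\theta}$. The result follows from \eqref{TVF}.
\end{proof}

\subsection{Proof of Theorem \ref{glue}}

\begin{proof}[Proof of Theorem \ref{glue}]
On $H^1(\partial N;\R)$ we use the coordinates
$$a_v=\omega(m_v)\qquad\text{and}\qquad\xi_v=\frac\varepsilon2\,\omega(l_v).$$
By Proposition \ref{NZ}, the restriction of $\Omega$ to $\mathcal A$ is the pull-back of $\sum_vda_v\wedge d\xi_v$, and its kernel is $K$. Since $\partial N$ consists of tori, we have $|E|=|T|$, and so $\dim\mathcal A+\dim K=\dim H$. Hence $\mathcal A$ is the symplectic complement of $K$.

We can therefore extend $(a,\xi)$ to symplectic coordinates $(a_0,a,\xi_0,\xi)$ on $H$, with $a_0,\xi_0\in\R^{|E|-|V|}$, such that
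$$\mathcal A=\{a_0=0\}\qquad\text{and}\qquad K=\{a_0=0,\ a=0,\ \xi=0\}.$$
The measure on $K$ is $c_0\,d\xi_0$ for some $c_0>0$.

By Proposition \ref{KLV} (1), $B_\theta$ is the ambiguity function of a tensor product of Schwartz functions. By symplectic covariance, in the new coordinates it is the ambiguity function of a Schwartz function $\Psi(y_0,y)$. Let $Z(y)=\sqrt{c_0}\,\Psi(0,y)$. Setting $a_0=0$ and applying Fourier inversion in $\xi_0$, we get
\begin{equation}\label{FZ}
F_\theta(\omega)=\mathrm{Amb}_Z(a,\xi).
\end{equation}
At $\omega=0$, this is the first formula of the theorem.

By the choice of the bases, $\mathcal G$ is given by
$$a_{\Sigma^+}=a_{\Sigma^-},\ \ \xi_{\Sigma^+}=-\xi_{\Sigma^-}\ \ (\Sigma\in\mathcal P),\qquad a_\Sigma=0\ \ (\Sigma\in\mathcal S),\qquad a_\Sigma=\xi_\Sigma=0\ \ (\Sigma\in\mathcal F).$$
Its measure is $\prod_{\mathcal P}da_{\Sigma^+}d\xi_{\Sigma^+}\prod_{\mathcal S}d\xi_\Sigma$. We substitute \eqref{FZ} into \eqref{TVF} and integrate over the variables $\xi$. By Fourier inversion, this sets $y_{\Sigma^+}=y_{\Sigma^-}$ for $\Sigma\in\mathcal P$ and $y_\Sigma=0$ for $\Sigma\in\mathcal S$. Thus
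$$\TV_b(M,\mathcal T)=\int\overline{Z\big(y+\tfrac a2,y+\tfrac a2,0,w\big)}\,Z\big(y-\tfrac a2,y-\tfrac a2,0,w\big)\,da\,dy\,dw,$$
where $a,y\in\R^{\mathcal P}$ and $w\in\R^{\mathcal F}$. The change of variables $(a,y)\mapsto(y+\frac a2,y-\frac a2)$ preserves the measure and gives the second formula.
\end{proof}

\section{Asymptotics of $\TV_b(M,\mathcal T)$}

In this section $\mathcal T$ is geometric, and $\theta=\theta^*$ is its vector of dihedral angles. Constants $c,C>0$ depend only on $(N,\mathcal T)$ and may change from line to line. For $\eta\in H$, let
$$\mathcal V(\eta)=\sum_q\Lambda(\theta_q+\ii\eta_q),\qquad\mathcal Q(\eta)=\sum_q\cot\theta_q\,\eta_q^2,$$
$$\kappa(\eta)=\sum_q\Big(\frac{\theta_q}\pi-\frac12\Big)\log\big(2\sin(\theta_q+\ii\eta_q)\big).$$

The form $\mathcal Q$ is positive definite on $H$. Indeed, on one tetrahedron, its matrix in the coordinates $(\eta_1,\eta_2)$ has first entry
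$$\cot\theta_1+\cot\theta_3=\frac{\sin\theta_2}{\sin\theta_1\sin\theta_3}>0,$$
and its determinant is $\sum_{j<k}\cot\theta_j\cot\theta_k=1$.

\subsection{Properties of relevant functions}

We first give the semiclassical approximation of the integrand, in a form that holds on all of $H$.

\begin{proposition}\label{approx}
For small $b$ and all $\eta\in H$,
$$B_\theta\Big(\frac\eta{\pi b}\Big)=\exp\Big(-\frac{\mathcal V(\eta)}{\pi b^2}+\kappa(\eta)+\nu_b(\eta)\Big),$$
where $|\kappa(\eta)|\leqslant C(1+|\eta|)$ and $|\nu_b(\eta)|\leqslant Cb^2(1+|\eta|)$.
\end{proposition}

\begin{proof}
Let $\delta=\frac12\min_q\theta_q$. Suppose that $\delta\leqslant\mathrm{Re}\,x\leqslant\pi-\delta$, and let $a=1-\frac{2x}\pi$. Replacing $w$ by $2bw$ in \eqref{Sb} gives
$$\log S_b\Big(\frac x{\pi b}+\frac b2\Big)=\int_\Gamma\frac{\sinh(aw)}{4w\sinh(b^2w)\sinh w}\,dw.$$
Let
$$I(x)=\int_\Gamma\frac{\sinh(aw)}{4w^2\sinh w}\,dw.$$
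Then $I(\frac\pi2)=0$. Summing the residues at $\pi\ii n$, $n\geqslant1$, we find
$$I'\Big(\frac\pi2\Big)=-\frac1{2\pi}\int_\Gamma\frac{dw}{w\sinh w}=\frac{\log2}\pi.$$
Moreover,
$$I''(x)=\frac1{\pi^2}\int_\R\frac{\sinh(aw)}{\sinh w}\,dw=\frac1\pi\tan\frac{\pi a}2=\frac{\cot x}\pi.$$
Hence $I=-\Lambda/\pi$.

For real $y$ and $w$, we have
$$\Big|\frac1{\sinh y}-\frac1y\Big|\leqslant\frac{|y|}6\qquad\text{and}\qquad|\sinh(aw)|\leqslant|a|\,|w|\cosh(w\,\mathrm{Re}\,a).$$
The difference of the integrands of $\log S_b$ and $I/b^2$ is regular at $0$, so it may be integrated along $\R$. Since $|\mathrm{Re}\,a|\leqslant1-\frac{2\delta}\pi$, we obtain
\begin{equation}\label{semi}
\begin{split}
\Big|\log S_b\Big(\frac x{\pi b}+\frac b2\Big)+\frac{\Lambda(x)}{\pi b^2}\Big|&\leqslant\frac{b^2|a|}{24}\int_\R\frac{w\cosh(w\,\mathrm{Re}\,a)}{\sinh w}\,dw\\
&\leqslant Cb^2(1+|\mathrm{Im}\,x|).
\end{split}
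\end{equation}

Now write
$$\frac{Q\theta_q}\pi+\frac{\ii\eta_q}{\pi b}=\frac{x_q}{\pi b}+\frac b2,\qquad x_q=\theta_q+\ii\eta_q+b^2\Big(\theta_q-\frac\pi2\Big).$$
For small $b$, the point $x_q$ lies in the strip considered above. As $\Lambda''$ is bounded on this strip,
$$\Lambda(x_q)=\Lambda(\theta_q+\ii\eta_q)-b^2\Big(\theta_q-\frac\pi2\Big)\log\big(2\sin(\theta_q+\ii\eta_q)\big)+O(b^4)$$
uniformly in $\eta$. Together with \eqref{semi}, this gives the formula and the bound on $\nu_b$. The bound on $\kappa$ holds because its gradient is bounded.
\end{proof}

The summands of $\mathrm{Re}\,\mathcal V$ that belong to obtuse angles decrease away from $0$. The next lemma shows that the other two summands of the same tetrahedron always compensate.

\begin{lemma}\label{radial}
Let $\theta_1,\theta_2,\theta_3$ be positive with sum $\pi$, and let $(\eta_1,\eta_2,\eta_3)$ be a non-zero real vector with sum $0$. Then
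$$\sum_{j=1}^3\eta_j\arctan(\cot\theta_j\tanh\eta_j)>0.$$
\end{lemma}

\begin{proof}
Let $g(\alpha,y)=y\arctan(\cot\alpha\tanh y)$, which is even in $y$. For $\alpha\in(0,\frac\pi2)$ and $y>0$, it is positive, increasing in $y$, and strictly decreasing in $\alpha$.

Let $y_j=|\eta_j|$, and assume that $\theta_3$ is the largest angle. Then $y=y_1+y_2$ is positive and $y\geqslant y_3$. If $\theta_3\leqslant\frac\pi2$, all three terms are non-negative and one of the first two is positive.

Suppose that $\theta_3>\frac\pi2$, and let $\psi=\theta_1+\theta_2<\frac\pi2$. The third term is $-g(\psi,y_3)\geqslant-g(\psi,y)$. So it suffices to show that
\begin{equation}\label{sub}
g(\theta_1,y_1)+g(\theta_2,y_2)>g(\psi,y).
\end{equation}
If $y_1=0$ or $y_2=0$, this follows from the monotonicity in $\alpha$.

Otherwise, we write $g(\alpha,y)=y\,\mathrm{arccot}(\tan\alpha\coth y)$. Since $\mathrm{arccot}$ is convex on $(0,\infty)$,
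$$g(\theta_1,y_1)+g(\theta_2,y_2)\geqslant y\,\mathrm{arccot}\Big(\frac{y_1\coth y_1\tan\theta_1+y_2\coth y_2\tan\theta_2}y\Big).$$
Since $r\coth r$ is increasing for $r>0$, the argument on the right is at most
$$(\tan\theta_1+\tan\theta_2)\coth y<\tan\psi\coth y.$$
As $\mathrm{arccot}$ is strictly decreasing, \eqref{sub} follows.
\end{proof}

\begin{proposition}\label{growth}
For all $\eta\in H$,
$$\mathrm{Re}\,\mathcal V(\eta)\geqslant\Vol(N)+c\min\{|\eta|^2,|\eta|\}.$$
\end{proposition}

\begin{proof}
We have
$$\frac{\partial\,\mathrm{Re}\,\Lambda(\theta_q+\ii\eta_q)}{\partial\eta_q}=\arg\sin(\theta_q+\ii\eta_q)=\arctan(\cot\theta_q\tanh\eta_q).$$
Let $G(\eta)=\sum_q\eta_q\arctan(\cot\theta_q\tanh\eta_q)$. Then
\begin{equation}\label{ray}
\mathrm{Re}\,\mathcal V(\eta)-\Vol(N)=\int_0^1G(r\eta)\,\frac{dr}r.
\end{equation}

We bound $G$ from below in three ranges. Near $0$, we have $G(\eta)=\mathcal Q(\eta)+O(|\eta|^4)$, and $\mathcal Q$ is positive definite on $H$. Next, $G(\eta)-\sum_q(\frac\pi2-\theta_q)|\eta_q|$ is bounded, so $G(\eta)\geqslant c|\eta|$ for large $\eta\in H$ by Lemma \ref{cone}. In between, $G$ is continuous, and it is positive by Lemma \ref{radial}.

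Hence $G(\eta)\geqslant c\min\{|\eta|^2,|\eta|\}$ on $H$. For $0<r\leqslant1$ this gives $G(r\eta)\geqslant cr^2\min\{|\eta|^2,|\eta|\}$, and the result follows from \eqref{ray}.
\end{proof}

It remains to compute the Hessian in the peripheral directions. For $\omega\in H^1(\partial N;\R)$, let $\|\omega_v\|$ be the $L^2$-norm of the harmonic representative of $\omega$ on the cusp torus $v$. It depends only on the conformal structure of $v$. Let $\|\omega\|^2=\sum_v\|\omega_v\|^2$. The next proposition restates the Neumann--Zagier volume formula in terms of angles.

\begin{proposition}\label{Hess}
Let $K^\perp\subset\mathcal A$ be the orthogonal complement of $K$ with respect to $\mathcal Q$. Then
$$\mathcal Q(\eta)=\tfrac12\|h(\eta)\|^2\qquad\text{for all }\eta\in K^\perp.$$
\end{proposition}

\begin{proof}
Let $\theta(u)$ be as in Proposition \ref{geom} (2), and let $\eta:\C^V\to\mathcal A$ be its real differential at $0$. On the torus $\C/(\Z+\tau_v\Z)$, the class $h(\eta(u))$ is represented by the harmonic form $\mathrm{Im}(u_v\,dz)$. Hence
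\begin{equation}\label{hodge}
\|h(\eta(u))\|^2=\sum_v|u_v|^2\,|\mathrm{Im}\,\tau_v|.
\end{equation}
In particular, $\eta$ is injective.

For $s\in\R^E$, the derivative of $\Vol$ at $\theta(u)$ in the direction $Ls$ is
$$-\sum_q\big(s(q')-s(q'')\big)\log\sin\theta_q(u)=\sum_qs(q)\log\frac{\sin\theta_{q'}(u)}{\sin\theta_{q''}(u)}.$$
By the Law of Sines, this equals $\pm\sum_qs(q)\log|z_q(u)|$, where $z_q(u)$ are the shape parameters. It vanishes by the edge equations. Differentiating at $u=0$ shows that $\eta(u)\in K^\perp$. Since $\dim K^\perp=2|V|$, we conclude that $K^\perp=\eta(\C^V)$.

Finally, $\theta(u)-\theta^*$ lies in $\mathcal A$, so Proposition \ref{geom} (1) gives
$$\Vol(\theta(u))=\Vol(N)-\tfrac12\mathcal Q(\eta(u))+O(|u|^3).$$
Comparing this with Proposition \ref{geom} (2) and \eqref{hodge} gives the result.
\end{proof}

\subsection{Proof of Theorems \ref{vol} and \ref{oneloop}}

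\begin{proof}[Proof of Theorem \ref{oneloop}]
For $t\in\mathcal A$, let
$$E_b(t)=e^{\frac{\Vol(N)}{\pi b^2}-\kappa(0)}B_\theta(t).$$
Note that $\kappa(0)$ is real. Let $m$ be the Euclidean measure on $X\subset\R^\square$, and let $X_b=\{t\in X:|t|\leqslant b^{-1/4}\}$. We prove three statements, in which the implied constants do not depend on the subspace $X$:
\begin{align*}
\text{(I)}\quad&\int_{X_b}E_b\,dm=\int_Xe^{-\frac\pi2\mathcal Q}\,dm+O(b^2),\\
\text{(II)}\quad&\int_{X\smallsetminus X_b}|E_b|\,dm=O(b^2),\\
\text{(III)}\quad&\int_Xe^{-\frac\pi2\mathcal Q}\,d\mu=\Big(\int_Ke^{-\frac\pi2\mathcal Q}\Big)\prod_{\Sigma\in\mathcal P}\frac1{\cosh(d_\Sigma/2)}\prod_{\Sigma\in\mathcal S}\frac1{\ell_\Sigma}.
\end{align*}

For (I), Proposition \ref{geom} (1) shows that the Taylor expansion of $\mathcal V$ on $\mathcal A$ begins with $\Vol(N)+\frac12\mathcal Q$. We apply Proposition \ref{approx} with $\eta=\pi bt$. For $t\in\mathcal A$ with $|t|\leqslant b^{-1/4}$, it gives
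$$E_b(t)=\exp\Big(-\frac\pi2\mathcal Q(t)+bP(t)+O\big(b^2(1+|t|^4)\big)\Big).$$
Here $P$ is an odd polynomial of degree at most $3$, made of the cubic term of $\mathcal V$ and the linear term of $\kappa$. The last two terms in the exponent are bounded in this range, so
$$E_b(t)=e^{-\frac\pi2\mathcal Q(t)}\Big(1+bP(t)+O\big(b^2(1+|t|^8)\big)\Big).$$
The term $bP$ integrates to $0$ over the symmetric set $X_b$, and the error term integrates to $O(b^2)$. The integral of the Gaussian over $X\smallsetminus X_b$ is also $O(b^2)$. This proves (I).

\medskip

For (II), Propositions \ref{approx} and \ref{growth} give
$$|E_b(t)|\leqslant\exp\Big(-c\min\Big\{|t|^2,\frac{|t|}b\Big\}+C(1+b|t|)\Big).$$
For small $b$ and $|t|\geqslant1$, this is at most $Ce^{-c|t|/2}$, and (II) follows. All the pointwise bounds used for (I) and (II) hold on the whole of $\mathcal A$, so the constants do not depend on $X$.

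\medskip

For (III), we split $X=K\oplus(X\cap K^\perp)$. The map $h$ identifies the second summand with $\mathcal G$. By Proposition \ref{Hess} and the definition of $\mu$,
$$\int_Xe^{-\frac\pi2\mathcal Q}\,d\mu=\Big(\int_Ke^{-\frac\pi2\mathcal Q}\Big)\int_{\mathcal G}e^{-\frac\pi4\|\omega\|^2}\,d\omega.$$
The last integral is a product over $\mathcal P\cup\mathcal S$.

Let $\Sigma\in\mathcal P$. In a basis of $H^1(\Sigma;\Z)$, the squared norms from the two sides are given by positive definite matrices $G_+$ and $G_-$ of determinant $1$. The matrix $G_+^{-1}G_-$ has eigenvalues $e^{\pm d_\Sigma}$. Therefore
$$\det(G_++G_-)=(1+e^{d_\Sigma})(1+e^{-d_\Sigma})=4\cosh^2(d_\Sigma/2),$$
and the factor of $\Sigma$ is
$$\frac12\int_{\R^2}e^{-\frac\pi4x^T(G_++G_-)x}\,dx=\frac2{\sqrt{\det(G_++G_-)}}=\frac1{\cosh(d_\Sigma/2)}.$$

Let $\Sigma\in\mathcal S$. The integral classes that vanish on $f_\Sigma$ are generated by the Poincar\'e dual of $f_\Sigma$, whose norm is $\ell_\Sigma$. So the factor of $\Sigma$ is
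$$\frac12\int_\R e^{-\frac\pi4\ell_\Sigma^2x^2}\,dx=\frac1{\ell_\Sigma}.$$
This proves (III).

\medskip

The integral $\int_Xe^{-\frac\pi2\mathcal Q}\,dm$ is bounded below by a positive constant independent of $X$. So (I) and (II) give
$$\int_XE_b\,dm=\big(1+O(b^2)\big)\int_Xe^{-\frac\pi2\mathcal Q}\,dm.$$
As $\mu$ is a constant multiple of $m$, the same holds for $\mu$, with the same error term. By (III) and \eqref{soma}, the theorem follows with
$$C(N,\mathcal T)=e^{\kappa(0)}\int_Ke^{-\frac\pi2\mathcal Q}>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{vol}]
If $N$ is empty, both sides are $0$. Otherwise, $\TV_b(M,\mathcal T)$ is positive for small $b$ by Theorems \ref{glue} and \ref{oneloop}. Taking logarithms in Theorem \ref{oneloop} gives the result.
\end{proof}

\end{document}
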